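\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdim}{\dim_{\mathcal H}}
\newcommand{\vv}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dirichlet improvability in high dimensions]{The Hausdorff dimension of sets of Dirichlet improvable vectors and linear forms in high dimensions}
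\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c>0$. A real $m\times n$ matrix $A$ is $c$-Dirichlet improvable if the inequalities
$$\|Aq-p\|^m\le c/t \quad\text{and}\quad 0<\|q\|^n\le t$$
can be solved in integer vectors for every large $t$. We determine the Hausdorff and packing dimensions of the set of such matrices up to an error that tends to zero as $\max(m,n)\to\infty$ with $\min(m,n)$ fixed. The formula is uniform in $c$ and in the two norms, and is given by the first zero of a confluent hypergeometric function. One consequence is a sharp threshold. The vectors in $\R^n$ for which Dirichlet's bound $t^{-1/n}$ can be replaced by $\theta t^{-1/n}$ have codimension tending to $1$ if $\theta<1/2$, to $0$ if $\theta>1/2$, and to $0.450\ldots$ if $\theta=1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Uniform Diophantine approximation asks for rational approximations that are good at every scale. Its benchmark is the following consequence of the box principle.

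\begin{thm}[Dirichlet, 1842]\label{Dir}
For every real $m\times n$ matrix $A$ and every $t>1$ there are $p\in\Z^m$ and $q\in\Z^n\setminus\{0\}$ with
$$\|Aq-p\|_\infty^m\le 1/t\quad\text{and}\quad \|q\|_\infty^n\le t.$$
\end{thm}

The metric theory measures the set of matrices for which one can do better. Fix arbitrary norms on $\R^m$ and $\R^n$, both written $\|\cdot\|$, and for $c>0$ let
$$
D_{m,n}(c):=\left\{A\in\R^{m\times n}:\ \begin{aligned}&\|Aq-p\|^m\le c/t,\ \ \|q\|^n\le t\ \text{ has a solution}\\ &(p,q)\in\Z^m\times(\Z^n\setminus\{0\})\text{ for all large }t\end{aligned}\right\}.
$$
Its elements are called \emph{$c$-Dirichlet improvable}. Thus $D_{n,1}(c)$ concerns simultaneous approximation to $n$ numbers, and $D_{1,n}(c)$ concerns one linear form in $n$ variables.

\smallskip
\noindent{\bf Notation.} We write $\hdim$ for Hausdorff dimension and $\vol$ for Lebesgue measure. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The permitted dependence of $C$ is specified in each section.
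\smallskip

For supremum norms, Davenport and Schmidt \cite{DS} proved that almost no vector is $c$-Dirichlet improvable when $c<1$. This leaves two metric problems.

The first is to let $c=c(t)$ tend to $1$ and to measure the non-improvable set. For $m=n=1$, Kleinbock-Wadleigh \cite{KW} found its Lebesgue measure, and Hussain-Kleinbock-Wadleigh-Wang \cite{HKWW} and Bos-Hussain-Simmons \cite{BHS} found its Hausdorff measure. The Lebesgue theory for all $m,n$ is due to Kleinbock-Str\"ombergsson-Yu \cite{KSY} and Str\"ombergsson-Yu \cite{SY}.

The second is to keep $c$ fixed and to find the Hausdorff and packing dimensions of $D_{m,n}(c)$ as functions of $c$; see \cite[Question 5.5]{DFSU}. For $m=n=1$ this is a problem about products of consecutive partial quotients. In higher dimensions the main known facts are the following.

\begin{thm}\label{known}
Let $m+n\ge3$, and use supremum norms.
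\begin{itemize}
\item[(i)] {\rm\cite{Ch,CC,KKLM,DFSU}} The set $\bigcap_{c>0}D_{m,n}(c)$ of singular matrices has Hausdorff dimension $mn-\frac{mn}{m+n}$.
\item[(ii)] {\rm\cite{CC,YZ}} For fixed $n$ and $c\to0$, the difference $\hdim D_{n,1}(c)-\frac{n^2}{n+1}$ has order $\sqrt c$ if $n=2$, and order $c$ if $n\ge3$.
\item[(iii)] {\rm\cite{KMi}} If $c<1$, then $\hdim D_{m,n}(c)<mn$.
\end{itemize}
\end{thm}

These results do not say where, or how, the dimension climbs from the singular value to $mn$. Our main result determines the whole graph in high dimensions. Let $V$ be half the volume of the region in Dirichlet's system, that is,
\begin{equation}\label{defV}
V:=\tfrac12\,c\,\vol\{x\in\R^m:\|x\|\le1\}\,\vol\{y\in\R^n:\|y\|\le1\}.
\end{equation}
Define the auxiliary function $\lambda(V)$ as the unique solution $\lambda\in(0,1)$ of
\begin{equation}\label{deflambda}
\sum_{k=1}^\infty\frac{V^k}{k!}\,\frac{\lambda}{k-\lambda}=1 .
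\end{equation}
Equivalently, it is the first positive zero of $\lambda\mapsto{}_1F_1(-\lambda;1-\lambda;V)$. The function $\lambda(V)$ is smooth, and decreases strictly from $1$ to $0$ on $(0,\infty)$.

\begin{thm}\label{main}
Fix $m\ge1$. As $n\to\infty$,
$$\hdim D_{m,n}(c)=mn-\frac{mn}{m+n}\,\lambda(V)+o(1),$$
uniformly in $c>0$ and in both norms. The same formula holds for $D_{n,m}(c)$, and for the packing dimensions of both sets.
\end{thm}

In particular, the limiting dimension depends on the norms only through the volumes of their unit balls.

\subsection{Some consequences of Theorem \ref{main}}
For $\theta>0$ let $\mathrm{DI}_n(\theta)$ be the set of $x\in\R^n$ such that
$$\max_{1\le i\le n}|qx_i-p_i|\le\theta\,t^{-1/n},\qquad 1\le q\le t,$$
has an integer solution for all large $t$. For Lebesgue measure the critical constant is $\theta=1$. For dimension it turns out to be $1/2$.

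\begin{cor}\label{cor1}
We have
$$\lim_{n\to\infty}\big(n-\hdim \mathrm{DI}_n(\theta)\big)=\begin{cases}1&\text{if }\ \theta<1/2;\\ \lambda(1)=0.450\ldots&\text{if }\ \theta=1/2;\\ 0&\text{if }\ \theta>1/2.\end{cases}$$
If $\theta=\frac12(1+y/n)$ with $y\in\R$ fixed, then the limit is $\lambda(e^y)$.
\end{cor}

The next corollary concerns matrices that admit one improvement but not a stronger one.

\begin{cor}\label{cor2}
Fix $m$ and $0<V'<V$, and let $c'<c$ correspond to $V'<V$ under \eqref{defV}. Then, as $n\to\infty$,
$$\hdim\big(D_{m,n}(c)\setminus D_{m,n}(c')\big)=mn-m\lambda(V)+o(1),$$
and likewise for $n\times m$ matrices.
\end{cor}

Equation \eqref{deflambda} gives $\lambda(V)\sim Ve^{-V}$ as $V\to\infty$, and $\lambda(V)=1-V+O(V^2)$ as $V\to0$. The latter agrees with the linear order found by Yang-Zhu in Theorem \ref{known}(ii).

The source of the function $\lambda$ is as follows. Each approximation $(p,q)$ solves Dirichlet's system for an interval of values of $\log t$, and $A$ is improvable when these intervals cover a half-line. In high dimensions the vectors of a random lattice resemble a Poisson process. This goes back to Rogers \cite{Ro}; see S\"odergren \cite{So1,So2}, Kim \cite{Kim} and Klartag \cite{Kl} for later developments. The resulting Poisson intervals form an $M/M/\infty$ queue, and $\lambda(V)$ is the decay rate of its busy period.

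Those approximation theorems, however, apply to sets whose volume is limited in terms of the dimension, and so to limited stretches of time. Hausdorff dimension requires time to tend to infinity first. An exceptional orbit might then stay forever in a tiny part of the space of lattices where the Poisson model is false. Our main task, Proposition \ref{key}, is to show that such behaviour has probability at most about $e^{-t}$ over time $t$. This suffices because $\lambda(V)<1$. The proof combines a Fourier orthogonality argument with a Margulis function \cite{EMM}. The sharp contraction rate for such functions is due to Kadyrov-Kleinbock-Lindenstrauss-Margulis \cite{KKLM}. We need constants that are polynomial in $n$, and obtain them from the Epstein zeta function.

Theorem \ref{main} is asymptotic, and does not give the exact dimension for an individual pair $(m,n)$. Our proof also does not cover the case in which $m$ and $n$ grow at comparable rates.

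\section{Lattices and Dirichlet improvability}

Rescaling a norm, and adjusting $c$ accordingly, changes neither $D_{m,n}(c)$ nor $V$. So we assume that both unit balls have volume $1$, and hence $c=2V$. Let $K\subset\R^n$ be the unit ball. Put $d=m+n$ and $\chi=1/m+1/n$. We write vectors of $\R^d$ as $v=(p,q)\in\R^m\times\R^n$, and set
$$\vv p:=\|p\|^m,\qquad \vv q:=\|q\|^n .$$
These are the volumes of the balls of radii $\|p\|$ and $\|q\|$.

Choose Euclidean structures $|\cdot|$ on $\R^m$ and $\R^n$ in which the uniform measures on the unit balls have covariances $I/m$ and $I/n$. Inner products, distances and Gaussian vectors always refer to these structures. For a matrix $Y$, $|Y|$ is the Hilbert-Schmidt norm. We use three standard facts about isotropic convex bodies. They are \cite[Theorem 4.1]{KLS}, the thin shell estimate of Gu\'edon-Milman \cite{GM}, and Borell's lemma (also recalled in \cite{GM}).

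\begin{pro}\label{convex}
There are absolute constants $C_1,c_1>0$ such that:
\begin{itemize}
\item[(P$_1$)] $n^{-1/2}\|q\|\le|q|\le2\sqrt n\,\|q\|$ on $\R^n$, and similarly on $\R^m$;
\item[(P$_2$)] $\vol\{q\in K:\big||q|-1\big|\ge y\}\le C_1\exp(-c_1y^3\sqrt n)$ for $0<y\le1$;
\item[(P$_3$)] $\int_K(q\cdot e)^{2k}\,dq\le (C_1k)^{2k}n^{-k}$ for $|e|=1$ and integers $k\ge1$.
\end{itemize}
\end{pro}

Let $X$ be the space of lattices of covolume one in $\R^d$, with Haar probability measure $\mu$. For $t\in\R$ and $Y\in\R^{m\times n}$ define
$$g_t(p,q)=(e^{t/m}p,\,e^{-t/n}q),\qquad u_Y(p,q)=(p+Yq,\,q).$$
Then $g_tu_Yg_{-t}=u_{e^{\chi t}Y}$. Let $\cB_V=\{\vv p\le2V,\ \vv q\le1\}$. A lattice \emph{meets} $\cB_V$ if it has a non-zero vector there. For an interval $J$ put
$$\cC_V J:=\{\Lambda\in X:\ g_t\Lambda\text{ meets }\cB_V\text{ for all }t\in J\}.$$
As in Dani's correspondence \cite{Da},
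$$A\in D_{m,n}(c)\iff u_A\Z^d\in\cC_V[t_1,\infty)\ \text{ for some }t_1 .$$
Theorem \ref{main} will follow from its dynamical form.

\begin{thm}\label{dyn}
Fix $m\ge1$ and $V,\delta>0$. The following hold for all $n\ge n_0(m,V,\delta)$ and all norms.
\begin{itemize}
\item[(i)] $\mu(\cC_V[0,t])\le e^{-(\lambda(V)-\delta)t}$ for all large $t$.
\item[(ii)] There is a compact set $\Omega\subset X$ of lattices meeting $\cB_V$ such that the sets $\Omega_t:=\{\Lambda:g_s\Lambda\in\Omega\text{ for }0\le s\le t\}$ satisfy $\mu(\Omega_t)\ge e^{-(\lambda(V)+\delta)t}$ for all large $t$.
\end{itemize}
\end{thm}

\subsection{A random covering}
We have $g_t(p,q)\in\cB_V$ exactly when $t\in[a,b]$, where $a=\log\vv q$ and $b=\log(2V/\vv p)$. The map $\pm(p,q)\mapsto(a,b)$ takes Lebesgue measure on $\R^d/\pm$ to $Ve^{a-b}\,da\,db$. Consider a Poisson process on $\R^2$ with this intensity. Let $\pi_V(t)$ be the probability that its intervals $[a,b]$, regarded as empty when $b<a$, cover $[0,t]$. The next lemma is classical queueing theory; compare \cite{GP}.

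\begin{lem}\label{queue}
As $t\to\infty$, $\pi_V(t)=e^{-(\lambda(V)+o(1))t}$.
\end{lem}

\begin{proof}
The number of intervals $[a,b)$ containing $t$ is a stationary birth and death chain. Births occur at rate $V$, and each interval dies at rate $1$. The chain is at $0$ with probability $e^{-V}$. Started at $0$, it is at $0$ after time $t$ with probability $\rho(t)=\exp(-V+Ve^{-t})$. If $\vartheta\ge0$ is the first zero of the stationary chain, then the strong Markov property gives $e^{-V}=\E[\rho(t-\vartheta);\vartheta\le t]$. Taking Laplace transforms,
$$\E\, e^{z\vartheta}=\Big(1-\sum_{k\ge1}\frac{V^k}{k!}\frac z{k-z}\Big)^{-1}\qquad(z<0).$$
By Landau's theorem the abscissa of convergence is the first real singularity, which is $\lambda(V)$. Hence $\limsup t^{-1}\log\pi_V(t)=-\lambda(V)$. The limit exists because the Harris-FKG inequality gives $\pi_V(s+t)\ge\pi_V(s)\pi_V(t)$.
\end{proof}

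\subsection{Hausdorff and packing dimension}
We now deduce Theorem \ref{main} from Theorem \ref{dyn}. Fix $V'<V<V''$, $\delta>0$ and a large $n$. In this subsection constants may depend on everything except $t$.

Let $P$ be the group of block lower triangular matrices in $\mathrm{SL}_d(\R)$. Conjugation by $g_t$, $t\ge0$, does not expand $P$, and $(h,Y)\mapsto hu_Y\Lambda$ is a local diffeomorphism from $P\times\R^{m\times n}$ to $X$. Also, if $W<W'$, then for a suitable $t_0$ the box $g_{-t_0}\cB_{W'}$ contains $h\cB_W$ for all $h\in\mathrm{SL}_d(\R)$ near the identity.

The set $D_{m,n}(c)$ is a countable union of bounded sets $E$ on which $u_A\Z^d\in\cC_V[t_1,\infty)$ for a fixed $t_1$. Let $\eta$ be small. If $A'$ is within $\eta e^{-\chi t}$ of $E$ and $h\in P$ is near the identity, then $hu_{A'}\Z^d\in\cC_{V''}[t_1+t_0,t+t_0]$. By Theorem \ref{dyn}(i), these $A'$ form a set of volume $\lesssim e^{-(\lambda(V'')-\delta)t}$. So the upper box dimension of $E$, and hence the packing dimension of $D_{m,n}(c)$, is at most $mn-(\lambda(V'')-\delta)/\chi$.

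For the lower bound we use Bowen's argument \cite{Bo}. Take $\Omega$ from Theorem \ref{dyn}(ii) for $V'$, and let $s>\hdim D_{m,n}(c)$. The lattices $g_tu_A\Z^d$ are dense in $X$, since expanding horospheres equidistribute \cite{KM}. So $\Omega$ is covered by finitely many small charts $\{hu_Y\Lambda_0\}$ centred at such lattices $\Lambda_0$. If $hu_Y\Lambda_0\in\Omega_\infty:=\bigcap_t\Omega_t$, then $Y$ lies in a fixed affine image of $D_{m,n}(c)$, which has zero $s$-dimensional Hausdorff measure. Therefore $\Omega_\infty$ is covered by open sets $O_i$, with associated times $t_i\ge1$, such that
$$\diam(g_rO_i)\le\eta\quad(0\le r\le t_i),\qquad \sum_ie^{-s\chi t_i}<1 .$$
By compactness, finitely many $O_i$ cover $\Omega_{t_*}$ for some finite $t_*$.

Each $\Lambda\in\Omega_{t+t_*}$ then has an itinerary $\Lambda\in O_{i_1}$, $g_{t_{i_1}}\Lambda\in O_{i_2},\dots$ of total duration $t+O(1)$. There are $\lesssim e^{s\chi t}$ such itineraries. Lattices with the same itinerary stay $\eta$-close in $\Omega$ during $[0,t]$. If $\eta$ is small compared with the injectivity radius on $\Omega$, they form a set of measure $\lesssim e^{-mn\chi t}$. Theorem \ref{dyn}(ii) now gives $s\ge mn-(\lambda(V')+\delta)/\chi$.

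Since $1/\chi=mn/(m+n)\le m$ and $\lambda$ is continuous, the formula follows for each fixed $V$, uniformly in the norms. Both dimensions are monotone in $V$. They lie in $[mn-1/\chi,mn]$ by Theorem \ref{known}(i), as singularity does not depend on the norms. Since $\lambda$ decreases continuously from $1$ to $0$, the convergence is uniform in $V$.

For $D_{n,m}(c)$, replace $g_t$ by $g_{-t}$ and exchange upper and lower triangular matrices. The relevant box is a $g_t$-translate of $\cB_V$. As $\mu$ is invariant, Theorem \ref{dyn} also holds with time reversed, so the same proof applies. \qed

\section{Proof of Theorem \ref{dyn}}

Fix $m$ and $V$, and write $\lambda=\lambda(V)$. We choose, in this order, a small $\eps$ with $1/\eps\in\Z$, a large multiple $T$ of $1/\eps$, and a large $n$. Put
$$\beta=1-\eps,\qquad \tau=\eps T,\qquad \gamma=1/\log n .$$
From now on, constants implied by $\lesssim$ depend only on $m,V,\eps$ and on any subscripts. Those in $O(\eps)$ depend only on $m$ and $V$. No constant or threshold depends on the norms.

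\subsection{A random walk and its regular states}
Let $G$ be a standard Gaussian $m\times n$ matrix. For integers $\ell\ge1$ put $s_\ell=(1-e^{-2\chi\ell})^{1/2}\asymp1$, and for $F\ge0$ on $X$ put
$$\cP^\ell F(\Gamma):=\E\, F(g_\ell u_{s_\ell G}\Gamma).$$
The relation $g_tu_Yg_{-t}=u_{e^{\chi t}Y}$ shows that $\cP^\ell$ is the $\ell$-th power of the Markov operator $\cP=\cP^1$. This operator preserves $\mu$.

Let $J_0=(-\infty,\tau]$, and let $J_j=(\tau+(j-1)\eps,\tau+j\eps]$ for $1\le j\le(T-\tau)/\eps$. Define the shells $S_j=\{q:\log\vv q\in J_j\}$. Let $f_1$ be the standard Gaussian density on $\R^m$. Sums and counts over a lattice omit the zero vector.

\begin{pro}\label{key}
There are a number $L\ge n^{10}$, a relatively compact Borel set $\cR\subset X$ and a function $M\ge0$ on $X$ such that $\int M\,d\mu\le2e^{-3T}$ and, almost everywhere,
\begin{equation}\label{drift}
M\ge\tfrac12\ \text{ outside }\cR,\qquad \cP^TM\le e^{-\beta T}M+2e^{-3T}.
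\end{equation}
Moreover, every $\Gamma\in\cR$ has the following properties.
\begin{itemize}
\item[(R$_1$)] The non-zero vectors of $\Gamma$ with $|p|\le L$ and $\vv q\le L$ satisfy $\big||q|-1\big|\le\gamma$. Any two of them with $v'\ne\pm v$ satisfy $|q\cdot q'|\le\gamma|q||q'|$.
\item[(R$_2$)] $\#\{v\in\Gamma:q\in S_j,\ |p|\le y\}\lesssim y^m\vol(S_j)$ for all $j$ and all $y\ge1$.
\item[(R$_3$)] $\big|\sum_{v\in\Gamma,\,q\in S_j}f_1(p)-\vol(S_j)\big|\le\eps\vol(S_j)$ for all $j$.
\end{itemize}
\end{pro}

We prove this in Section \ref{seckey}, and assume it for now.

\subsection{One step of the walk}
Let $Z=s_TG$. For $\Gamma\in\cR$ and $j\ge1$, let $\cN_j(\Gamma)$ be the set of matrices $Y$ such that
$$|Yq|>j\,(T+|p|)^{2/3}\quad\text{for some }(p,q)\in\Gamma\text{ with }\vv q\le e^T .$$
All vectors of $\Gamma$ with $\vv q\le e^T$ satisfy $|q|\le2(T+|p|)^{1/15}$. This follows from (R$_1$) if $|p|\le L$, and from (P$_1$) otherwise. So, for each of them, $Z$ satisfies the displayed inequality with probability $\lesssim\exp(-j^2(T+|p|)^{6/5}/16)$. Summing with (R$_2$) gives
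\begin{equation}\label{fault}
\Prob\big(Z\in\cN_j(\Gamma)\big)\le\exp(-jT^{1.1}).
\end{equation}

Call a lattice \emph{seeded} if it has a non-zero vector with $\vv p\le1$ and $\vv q\le e^{-\tau}$. Such a vector will bridge two consecutive steps.

\begin{lem}\label{step}
Let $\Gamma\in\cR$. Then $g_Tu_Z\Gamma$ is seeded with probability $\gtrsim e^{-\tau}$, and
\begin{equation}\label{stepup}
\Prob\big(u_Z\Gamma\in\cC_{(1+\eps)V}[\tau,T-\tau]\big)\le e^{-(\lambda-O(\eps))T}.
\end{equation}
If $\Gamma$ is seeded, then also
\begin{equation}\label{steplow}
\Prob\big(u_Z\Gamma\in\cC_{(1-\eps)V}[-\tau,T-\tau]\text{ and }g_Tu_Z\Gamma\text{ is seeded}\big)\ge e^{-(\lambda+O(\eps))T}.
\end{equation}
\end{lem}

\begin{proof}
Let $W=(1\pm\eps)V$. Let $I$ contain one vector from each pair $\pm v\in\Gamma\setminus\{0\}$ with $|p|\le T$ and $\vv q\le e^T$. If $Z\notin\cN_1(\Gamma)$, then only these pairs can contribute to the event in \eqref{stepup}. For the lower bounds we use only these pairs.

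By (R$_2$), $\#I$ is bounded independently of $n$. By (R$_1$), the Gram matrix of the vectors $q$, $v\in I$, tends to the identity as $n\to\infty$. We may therefore replace the vectors $Zq$ by independent Gaussians $\zeta_v$ of covariance $s_T^2I_m$, with a total variation error below $e^{-2T}$.

In this model $v$ covers the interval $[a_v,b_v]$, where $a_v=\log\vv q$ and $b_v=\log(2W/\vv{p+\zeta_v})$. For $b\ge\tau$,
$$\big|\Prob(b_v\ge b)-2We^{-b}f_1(p)\big|\lesssim e^{-b}e^{-\tau/m}.$$
Put $b_j^*=\max\{b_v:v\in I,\ q\in S_j\}$. These maxima are independent, and (R$_2$) and (R$_3$) give
\begin{equation}\label{max}
\Prob(b_j^*<b)=\exp\big(-(1+O(\eps))V\vol(S_j)e^{-b}\big)\qquad(b\ge\tau).
\end{equation}

In the Poisson process with parameter $W'$, the largest $b$ among the points with $a\in J_j\mp\eps$ has distribution function $\exp(-W'e^{\mp\eps}\vol(S_j)e^{-b})$. Call this maximum $b_j^\pm$ when $W'=W_\pm$. By \eqref{max}, we can choose $W_\pm=(1+O(\eps))V$, independent of $T$, and a coupling in which
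$$\max(b_j^-,\tau)\le\max(b_j^*,\tau)\le\max(b_j^+,\tau)\quad\text{for all }j.$$
After intersection with $[\tau,\infty)$, an interval starting in $J_j-\eps$ begins no later than one starting in $J_j$. The latter begins no later than one starting in $J_j+\eps$. So the probability that the intervals $[a_v,b_v]$ cover $[\tau,T-\tau]$ lies between $\pi_{W_-}(T-2\tau)$ and $\pi_{W_+}(T-2\tau)$. By Lemma \ref{queue} it equals $e^{-(\lambda+O(\eps))T}$. This proves \eqref{stepup}.

Let $J_j$ be the interval ending at $T-\tau$. The event $b_j^*\ge T+\log2W$ makes $g_Tu_Z\Gamma$ seeded, and has probability $\gtrsim e^{-\tau}$ by \eqref{max}. A seed $v$ of $\Gamma$ covers $[-\tau,\tau]$ if $b_v\ge\tau$, and this also has probability $\gtrsim e^{-\tau}$. These two events, and the covering of $[\tau,T-\tau]$, are increasing in the independent variables $b_v$. Harris's inequality now gives \eqref{steplow}.
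\end{proof}

\subsection{From the walk to the flow}
Let $\Lambda_0$ have law $\mu$, and let $Z_1,Z_2,\dots$ be copies of $Z$, all independent. Put
$$\Lambda_{i+1}=g_Tu_{Z_{i+1}}\Lambda_i,\qquad Y_i=\sum_{j\ge1}e^{-(j-1)\chi T}Z_{i+j},\qquad \Lambda=u_{Y_0}\Lambda_0 .$$
Then $\Lambda$ and all the $\Lambda_i$ have law $\mu$, and $g_{iT}\Lambda=u_{Y_i}\Lambda_i$. Let $\mathcal F_i$ be the $\sigma$-algebra generated by $\Lambda_0,Z_1,\dots,Z_i$.

Fix an integer $R\ge1$. A \emph{fault} is a pair $(i,r)$ with $0\le i<R$, $r>i$, $\Lambda_i\in\cR$ and $Z_r\in\cN_{r-i}(\Lambda_i)$. Let $F_r$ count the faults with second entry $r$. By \eqref{fault}, for $j\ge1$,
\begin{equation}\label{Fr}
\Prob(F_r\ge j\mid\mathcal F_{r-1})\le2\exp\big(-\max(j,r-R)\,T^{1.1}\big).
\end{equation}

Suppose that $i<R$, that $\Lambda_i\in\cR$, and that no fault has first entry $i$. For $(p,q)\in\Lambda_i$ with $\vv q\le e^T$, put $p'=p+Z_{i+1}q$ and $p''=p+Y_iq$. Both are within $2(T+|p|)^{2/3}$ of $p$, and so
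$$|p'-p''|\lesssim e^{-T/m}(T+|p|)\lesssim e^{-T/m}\big(T+\min(|p'|,|p''|)\big).$$
If $t\le T-\tau$ and $\min(|p'|,|p''|)\lesssim e^{-t/m}$, then $e^{t/m}|p'-p''|\lesssim Te^{-\tau/m}$, which is as small as we please. Hence, for such $i$ and every interval $J\subset[-\tau,T-\tau]$,
\begin{equation}\label{shadow}
u_{Z_{i+1}}\Lambda_i\in\cC_{(1-\eps)V}J\ \Longrightarrow\ g_{iT}\Lambda\in\cC_VJ\ \Longrightarrow\ u_{Z_{i+1}}\Lambda_i\in\cC_{(1+\eps)V}J .
\end{equation}

\subsection{The upper bound}
By \eqref{Fr}, $\E[\exp(T^{1.1}F_r/2)\mid\mathcal F_{r-1}]\le2$. We use this for $r\le2R$ and a union bound for $r>2R$. The probability of at least $\eps R$ faults is then at most
$$4^R\exp(-\eps RT^{1.1}/2)+\exp(-RT^{1.1})\le e^{-RT}.$$

Let $\omega_i=1$ if $\Lambda_i\notin\cR$ or $u_{Z_{i+1}}\Lambda_i\in\cC_{(1+\eps)V}[\tau,T-\tau]$, and let $\omega_i=e^{-T}$ otherwise. If $\Lambda\in\cC_V[0,RT]$ and there are fewer than $\eps R$ faults, then \eqref{shadow} gives $\prod_{i<R}\omega_i\ge e^{-\eps RT}$.

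Put $\Psi=1+e^TM$. By \eqref{drift} and \eqref{stepup},
\begin{align*}
\E[\omega_i\Psi(\Lambda_{i+1})\mid\mathcal F_i]&\le e^{-T}+e^{-(\lambda-O(\eps))T}+2M(\Lambda_i)+e^{\eps T}M(\Lambda_i)+2e^{-2T}\\
&\le e^{-(\lambda-O(\eps))T}\,\Psi(\Lambda_i).
\end{align*}
The last step uses $\lambda<1$. Iterating and applying Markov's inequality, we obtain
$$\mu(\cC_V[0,RT])\le e^{-RT}+2e^{-(\lambda-O(\eps))RT}.$$
For small $\eps$ this proves Theorem \ref{dyn}(i).

\subsection{The lower bound}
Call a lattice \emph{good} if it is seeded and has $M<1/2$. Almost every good lattice lies in $\cR$. We have $\mu\{M\ge1/2\}\le4e^{-3T}$. By Lemma \ref{step} and the invariance of $\mu$, the seeded lattices have measure $\gtrsim e^{-\tau}$. So the good lattices have measure $\mu_0>0$.

Say that step $i$ \emph{succeeds} if
$$u_{Z_{i+1}}\Lambda_i\in\cC_{(1-\eps)V}[-\tau,T-\tau],\qquad\Lambda_{i+1}\text{ is good},\qquad F_{i+1}=0,\qquad|Z_{i+1}|\le n.$$
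Suppose that $\Lambda_i$ is good. By \eqref{steplow}, \eqref{drift} and \eqref{Fr}, the probability of success given $\mathcal F_i$ is at least
$$e^{-(\lambda+O(\eps))T}-(e^{-\beta T}+4e^{-3T})-2\exp(-T^{1.1})-e^{-n}\ge\tfrac12e^{-(\lambda+O(\eps))T}.$$
Here we take $\eps$ so small that $\lambda+O(\eps)<\beta$.

Given $\mathcal F_R$, with probability at least $1/2$ we have $F_r=0$ and $|Z_r|\le n(r-R)$ for all $r>R$. Suppose that this happens, that $\Lambda_0$ is good, and that steps $0,\dots,R-1$ succeed. Then $|Y_i|\le2n$ for $i<R$. By \eqref{shadow}, $g_t\Lambda$ lies for all $t\in[0,RT-\tau]$ in the compact set
$$\Omega=\big\{g_su_Y\Gamma:\ |s|\le T,\ |Y|\le2n,\ \Gamma\in\overline{\cR}\big\}\cap\{\text{lattices meeting }\cB_V\}.$$
Thus $\mu(\Omega_{RT-\tau})\ge\mu_02^{-R-1}e^{-(\lambda+O(\eps))RT}$ for every $R$. This proves Theorem \ref{dyn}(ii). \qed

\section{Proof of Proposition \ref{key}}\label{seckey}

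In this section $C$ denotes constants depending only on $m$ and $\eps$, which may change from line to line. Whenever an integer $k$ occurs, $n$ is also taken large in terms of $k$.

\subsection{The cost of a function}
For measurable $F\ge0$ on $X$, let $[F]$ be the infimum of all $\eta$ for which there is an integrable $M\ge0$ with
\begin{equation}\label{cost}
F+e^\beta\cP M\le M+\eta\quad\text{almost everywhere}.
\end{equation}
Integrating \eqref{cost} gives $\int F+(e^\beta-1)\int M\le\eta$. It follows that $[\,\cdot\,]$ is monotone, positively homogeneous and countably subadditive. Taking $M=0$ gives $[F]\le\sup F$. Our aim is to find $\cR$ with $[\one_{X\setminus\cR}]<e^{-3T}$.

The function $M_0=\sum_{0\le i<\ell}e^{\beta i}\cP^iF$ satisfies $F+e^\beta\cP M_0=M_0+e^{\beta\ell}\cP^\ell F$. Adding $e^{\beta\ell}$ times an inequality \eqref{cost} for $\cP^\ell F$, we get
\begin{equation}\label{rule1}
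[F]\le e^{\beta\ell}\,[\cP^\ell F].
\end{equation}
For integrable $F$, the same identity shows that
\begin{equation}\label{rule2}
\cP^\ell F\le\tfrac12e^{-\beta\ell}F+\eta\quad\Longrightarrow\quad[F]\le2e^{\beta\ell}\eta .
\end{equation}

\subsection{A height function}
We use Riemann's formula for the Epstein zeta function, and the fact that this function is a spherical eigenfunction. See \cite{Kh,ERS} for other uses of these two facts in the geometry of numbers.

\begin{lem}\label{height}
There is a function $H\ge1$ on $X$ with $[H]\le n^C$ and
\begin{equation}\label{Hlow}
\sum_{v\in\Lambda,\ 0<|v|\le1/n}(n|v|)^{-m}\lesssim H(\Lambda).
\end{equation}
In particular, a set of diameter $1/n$ contains $\lesssim H(\Lambda)$ points of $\Lambda$, and the sublevel sets of $H$ are relatively compact.
\end{lem}

\begin{proof}
The body $K$ contains the Euclidean ball of radius $n^{-1/2}$, and at least half of it lies in the ball of radius $\sqrt2$. So there is $\alpha\in[1,n]$ such that $\alpha\Lambda$ has covolume one for the volume induced by $|\cdot|$. In this proof we rescale all lattices by $\alpha$.

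Let $\Theta_\Lambda(y)=1+\sum_{v\ne0}e^{-\pi y|v|^2}$. Poisson summation gives $\Theta_\Lambda(y)=y^{-d/2}\Theta_{\Lambda^*}(1/y)$, where $\Lambda^*$ is the dual lattice. Define
$$H(\Lambda)=1+\int_1^\infty(\Theta_\Lambda(y)-1)y^{m/2}\frac{dy}y+\int_1^\infty(\Theta_{\Lambda^*}(y)-1)y^{n/2}\frac{dy}y .$$
The first integral gives \eqref{Hlow}. Siegel's mean value theorem shows that $H$ is integrable.

\emph{Spherical averages.} By Riemann's formula, $H-1-2/m-2/n$ is the value at $z=m$ of the continuation of $\pi^{-z/2}\Gamma(z/2)\sum_{v\ne0}|v|^{-z}$. Averaging this series over the lattices $g_to\Lambda$, with $o\in O(d)$, multiplies it by $\int_{S^{d-1}}|g_te|^{-z}de$. This is clear for $\Re z>d$, and persists under continuation. The first $m$ coordinates $x$ of a random unit vector $e$ have density $\lesssim n^{m/2}$, and $|g_te|\ge\max(e^{t/m}|x|,e^{-t/n})$. So for $z=m$ and $t\ge1$ the multiplier is $\lesssim n^{m/2}te^{-t}$. Hence
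\begin{equation}\label{sph}
\int_{O(d)}H(g_to\Lambda)\,do\le n^Cte^{-t}H(\Lambda)+5\qquad(t\ge1).
\end{equation}

\emph{Distortion.} We claim that
\begin{equation}\label{distort}
H(h\Lambda)\le(nA)^CH(\Lambda)\quad\text{if }|\det h|=1\text{ and }\|h\|_{\rm op}^d\le A.
\end{equation}
For $1\le y\le1+1/d$ we have $\Theta_\Lambda(y)\ge y^{-d/2}\Theta_\Lambda(1)\ge\Theta_\Lambda(1)/2$. Thus $\Theta_\Lambda(1)\lesssim nH(\Lambda)$. Next, $\Theta_{(h\Lambda)^*}(y)\le\Theta_{\Lambda^*}(A^{-2/d}y)$, and this is at most $A\Theta_\Lambda(1)$ for $y\ge1$. These two bounds control the second integral in $H(h\Lambda)$, for $y\ge A^{2/d}$ and $y\le A^{2/d}$ respectively. For the first integral, note that $\|h^{-1}\|_{\rm op}\le A$. Use $\Theta_{h\Lambda}(y)\le\Theta_\Lambda(y/A^2)$ for $y\ge A^2$, and $\Theta_{h\Lambda}(y)\le\Theta_{(h\Lambda)^*}(1)\le A\Theta_\Lambda(1)$ for $1\le y\le A^2$. This proves \eqref{distort}.

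\emph{Gaussian averages.} Let $t\ge1$ be an integer and $s=s_t$. For a matrix $Y$, choose $o_Y\in O(d)$ mapping $\{p+Yq=0\}$ onto $\{p=0\}$. The value $H(g_{t'}o_Y\Lambda)$ does not depend on this choice, for any $t'$. The matrix $b=u_Yo_Y^{-1}$ is block lower triangular. Its upper left block has operator norm at most $1+|Y|$, and its lower block row has operator norm $1$.

Suppose that $R\le1+|Y|<2R$, where $R$ is a power of $2$. Put $t_1=m\log(2nR)$ and $h=g_tbg_{-t-t_1}$. Then $g_tu_Y=hg_{t+t_1}o_Y$ and $\|h\|_{\rm op}\le(2nR)^{m/n}+1/n$. By \eqref{distort},
\begin{equation}\label{compare}
H(g_tu_Y\Lambda)\le(nR)^CH(g_{t+t_1}o_Y\Lambda).
\end{equation}

Let $G_0$ be a standard Gaussian $m\times m$ matrix independent of $G$. For $Y=G_0^{-1}G$, the subspace $\{p+Yq=0\}$ is uniformly distributed. This $Y$ has density $\rho(Y)=\E\,|\det G_0|^n\varphi(G_0Y)$, where $\varphi$ is the density of $G$. Restrict the expectation to the event $\|sG_0-(1-2/n)I\|_{\rm op}\le1/n$, which has probability $\gtrsim n^{-m^2}$. We find that the density of $sG$ satisfies
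$$s^{-mn}\varphi(Y/s)\le n^Ce^{-|Y|^2/(2n)}\rho(Y).$$
Combine this with \eqref{compare} and \eqref{sph}, and sum over $R$. The result is $\cP^tH\le n^C(te^{-t}H+1)$. Now apply \eqref{rule2} with $\ell$ of size a large multiple of $\log n$.
\end{proof}

\subsection{An orthogonality estimate}
Put $\kappa=\eps/(40m)$. Call an even function $\psi:\R^m\to\R$ \emph{admissible} if $\widehat\psi$ vanishes on the unit ball and $|\psi(x)|\le C_B(1+|x|)^{-B}$ for every $B$. The constants $C_B$ depend only on $m$ and $B$, and are fixed by the proof of Lemma \ref{error}.

\begin{lem}\label{gauss}
Let $N\ge1$, and let $\xi_i=x_i+Gz_i$ be a countable family with $x_i\in\R^m$, $z_i\in\R^n$ and $|z_i|\le N^{5\kappa}$. Let $\cU$ be an event on which $\#\{i:|\xi_i|\le y\}\lesssim Ny^m$ for all $y\ge1$. Put $\Sigma=\sum_iw_i\psi(\xi_i)$, where $\psi$ is admissible and the $w_i$ are fixed vectors of norm at most $1$ in a Euclidean space. Let $I_0=\{i:|x_i|\le N^{6\kappa}\}$.
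\begin{itemize}
\item[(i)] Let $\nu\ge1$. Suppose that for each $i\in I_0$ at most $\nu$ indices $j\in I_0$ have $\dist(z_j,\R z_i)<N^\kappa$. Then $\E\,\one_{\cU}|\Sigma|^2\lesssim\nu N^{1+6m\kappa}$.
\item[(ii)] Suppose that each $z_i$ is at distance at least $N^\kappa$ from the span of any $2k-1$ or fewer others. Then $\E\,\one_{\cU}|\Sigma|^{2k}\lesssim_kN^{k(1+6m\kappa)}$.
\end{itemize}
\end{lem}

\begin{proof}
Take $k=1$ in case (i). On $\cU$ we have $|\Sigma|\lesssim N$. So we may assume that $N$ is large and that $\Prob(\cU)\ge N^{-2k}$.

For each $i$ we have $\Prob(|Gz_i|>N^{6\kappa})\le N^{-2k}/4$. By Markov's inequality, for any finite set of indices there is an outcome in $\cU$ at which at least half of them have $|Gz_i|\le N^{6\kappa}$. Consequently
$$\#\{i:|x_i|\le y\}\lesssim Ny^m\qquad(y\ge N^{6\kappa}).$$
In particular $\#I_0\lesssim N^{1+6m\kappa}$. For $i\notin I_0$, the $L^{2k}$ norm of $\psi(\xi_i)$ is $\lesssim_{k,B}(|x_i|/N^{5\kappa})^{-B}$. For large $B$ these norms have sum $\lesssim_k1$. So we may restrict $\Sigma$ to $I_0$.

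Expand the moment. Consider a term in which some $z_j$ is at distance $\sigma\ge N^\kappa$ from the span of the $z_i$ in the other factors. Given the corresponding $Gz_i$, the vector $\xi_j$ is Gaussian with covariance $\sigma^2I_m$. Since $\widehat\psi$ vanishes on the unit ball, the conditional mean of $\psi(\xi_j)$ has modulus $\lesssim\exp(-N^{2\kappa})$. All such terms together contribute $\lesssim_k1$.

The remaining terms are bounded. In case (i) there are at most $\nu\,\#I_0$ of them. In case (ii) every index in such a term is repeated, so there are $\lesssim_k(\#I_0)^k$ of them.
\end{proof}

\subsection{Counting lattice points}
Fix $N_1=n^C$ with $N_1^\kappa\ge\max(n^3,[H])$, and put $L=n^2N_1^2$. Let $\cO$ be the set of lattices satisfying (R$_1$).

Let $S\subset2K$ be a symmetric Jordan measurable set of volume $a\ge1$. Let $w$ be a Riemann integrable map from $S$ to the unit ball of a Euclidean space, with mean $\bar w$. Let $r\ge1$ and $N=ar^m$. With $C_0=2^{m+1}\vol\{|p|\le1\}$, define
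\begin{gather*}
\cU(S,r)=\big\{\Lambda:\ \#\{v\in\Lambda:q\in S,\ |p|\le y\}\le C_0ay^m\ \text{ for all }y\ge r\big\},\\
\Delta(S,r,\psi,w)(\Lambda)=\one_{\cU(S,r)}(\Lambda)\,\frac1N\Big|\sum_{v\in\Lambda,\ q\in S}w(q)\psi(p/r)\Big|.
\end{gather*}
For admissible $\psi$ we have $\Delta\lesssim1$.

\begin{lem}\label{wave}
Let $\psi$ be admissible, and let $\Delta=\Delta(S,r,\psi,w)$.
\begin{itemize}
\item[(i)] If $N\ge N_1$, then $[\Delta^2]\lesssim a^{-\beta}N^{-\eps/2}$.
\item[(ii)] If $N<N_1$, $w=1$ and $S\subset\{\vv q\le L\}$, then $[\one_{\cO}\Delta^{2k}]\lesssim_kN^{2-k/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\ell$ be the least positive integer with $e^{\chi\ell}\ge rN^{3\kappa}$. Then
$$e^\ell\lesssim r^mN^{3m\kappa}\le N^2,\qquad e^{\ell/n}\lesssim N^\kappa .$$
Fix $\Gamma\in X$. The vectors of $g_\ell u_{s_\ell G}\Gamma$ are $(r\xi_v,q)$, where $v=(p,q)\in g_\ell\Gamma$ and
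$$\xi_v=p/r+G(\sigma q),\qquad\sigma=s_\ell e^{\chi\ell}/r\asymp N^{3\kappa}.$$
We apply Lemma \ref{gauss} to the non-zero $v$ with $q\in S$.

(i) By (P$_1$), $|\sigma q|\le N^{5\kappa}$. Fix $v$, and consider the $v'$ with $|p'|\le rN^{6\kappa}$ and $\dist(\sigma q',\R q)<N^\kappa$. Their images under $g_{-\ell}$ lie in $\Gamma$. The first components of these images have length $\lesssim N^{4\kappa}$. The second components lie within distance $\lesssim N^{-\kappa}\le n^{-3}$ of a segment of length $\lesssim N^{2\kappa}$. This region is covered by $\lesssim(nN^{4\kappa})^{m+1}\le N^{10m\kappa}$ sets of diameter $1/n$.

By Lemma \ref{height}, we may take $\nu\lesssim N^{10m\kappa}H(\Gamma)$. Thus $\cP^\ell\Delta^2\lesssim N^{-1+16m\kappa}H$. By \eqref{rule1},
$$[\Delta^2]\lesssim r^{m\beta}N^{-1+20m\kappa}=a^{-\beta}N^{-\eps/2}.$$

(ii) We may assume that $N$ is large. We may also discard the event $|G|>n$, whose probability is at most $e^{-n}\le N_1^{-k}$. For all other outcomes, $|r\xi_v-p|\le L/4$ for every $v$ with $q\in S$. So on $\cU(S,r)$ the vectors with $|p|>L/2$ contribute $\lesssim1$ to the sum, because they have $|\xi_v|\ge N$.

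If none of these outcomes gives a lattice in $\cO$, there is nothing more to estimate. Otherwise the vectors with $q\in S$ and $|p|\le L/2$ satisfy the conclusions of (R$_1$). Take one from each pair $\pm v$. Since $k\gamma$ is small, Lemma \ref{gauss}(ii) applies to them. Hence $\cP^\ell(\one_{\cO}\Delta^{2k})\lesssim_kN^{-k/2}$ everywhere, and \eqref{rule1} finishes the proof.
\end{proof}

Let $f_0$ be the uniform probability density on $\{|p|\le1\}$. For $f\in\{f_0,f_1\}$ put
$$\mathcal A_f(S,r,w)=\frac1N\sum_{v\in\Lambda,\ q\in S}w(q)f(p/r).$$
Define the \emph{counting error} $\cE=\cE_f(S,r,w)$ to be $\min(1,|\mathcal A_f(S,r,w)-\bar w|)$ on $\cU(S,r)$, and $1$ elsewhere.

\begin{lem}\label{error}
\begin{itemize}
\item[(i)] If $a\ge N_1$, then $[\cE^2]\lesssim a^{-\beta-\eps/2}$.
\item[(ii)] If $r=1$, $w=1$, $S\subset\{\vv q\le L\}$ and $k\ge5$, then $[\one_{\cO}\one_{\{\cE>\eps\}}]\lesssim_ka^{2-k/2}+N_1^{-\eps/4}$.
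\end{itemize}
\end{lem}

\begin{proof}
Fix an even real Schwartz function $\phi$ with $\widehat\phi=1$ on the unit ball, and put $\phi_j=2^{-jm}\phi(2^{-j}\cdot)$. Let $\psi_0=f-f*\phi_0$. For $j\ge1$ define $\psi_j$ by
$$2^{-jm}\psi_j(2^{-j}\cdot)=f*(\phi_{j-1}-\phi_j).$$
The $\psi_j$ are admissible, with constants independent of $j$, and
$$f=\sum_{j\le J}2^{-jm}\psi_j(2^{-j}\cdot)+f*\phi_J.$$

For almost every $\Lambda$, no non-zero dual vector lies in $\{0\}\times\R^n$. The lattice $\{(p/y,q):(p,q)\in\Lambda\}$ then has covering radius tending to zero as $y\to\infty$, so Riemann sums over it converge to integrals. In particular $\mathcal A_{f_0}(S,y,1)\to1$, which also controls the tails of rapidly decreasing test functions. Hence the contribution of $f*\phi_J$ to $\mathcal A_f$ tends to $\bar w$ as $J\to\infty$. So, almost everywhere on $\cU(S,r)$,
\begin{equation}\label{tele}
|\mathcal A_f(S,r,w)-\bar w|\le\sum_{j\ge0}\Delta(S,2^jr,\psi_j,w).
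\end{equation}

For almost every $\Lambda\notin\cU(S,r)$, the choice of $C_0$ shows that there is a largest $i\ge0$ with $\mathcal A_{f_0}(S,2^ir,1)>2$. It also shows that $\Lambda\in\cU(S,2^ir)$. Then \eqref{tele} applies with $(f_0,2^ir,1)$ in place of $(f,r,w)$, and its left side exceeds $1$. Combining the two cases, almost everywhere
$$\cE\le\sum_{j\ge0}\ \sum_{\iota=1}^{j+2}\Delta_{j,\iota},$$
where each $\Delta_{j,\iota}$ has the form $\Delta(S,2^jr,\psi,w')$, with $\psi$ admissible and $w'\in\{w,1\}$.

By the Cauchy-Schwarz inequality, $\cE^2\lesssim\sum_{j,\iota}(j+1)^3\Delta_{j,\iota}^2$. So (i) follows from Lemma \ref{wave}(i).

If $\cE>\eps$, then $\Delta_{j,\iota}\gtrsim(j+1)^{-3}$ for some $j$ and $\iota$. So in case (ii),
$$\one_{\cO}\one_{\{\cE>\eps\}}\lesssim_k\sum_{2^{jm}a<N_1}\sum_\iota(j+1)^{6k}\one_{\cO}\Delta_{j,\iota}^{2k}+\sum_{2^{jm}a\ge N_1}\sum_\iota(j+1)^6\Delta_{j,\iota}^2 .$$
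Now apply both parts of Lemma \ref{wave}.
\end{proof}

\subsection{Almost orthogonal directions}
The second part of Lemma \ref{error} is useful only on $\cO$. We now control the complement of $\cO$, using only the first part.

\begin{lem}\label{orth}
We have $[\one_{X\setminus\cO}]\le1/n$.
\end{lem}

\begin{proof}
Let $X_1$ be the set of lattices having a non-zero vector with $|p|\le2L$, $\vv q\le L$ and $\big||q|-1\big|>\gamma$. Let $X_2=X\setminus(\cO\cup X_1)$. Take $\ell=\lceil C_*\log n\rceil$, where $C_*$ is large. The exponents $C$ below do not depend on $C_*$. Put
$$Q=Le^\ell,\qquad S=\{\vv q\le Q\}\subset2K,\qquad\varrho=2Le^{-\ell/m}\le n^{-2}.$$
Note that $\varrho^m\le n^Ce^{-\ell}$.

Fix $\Gamma\in X$ and let $Z=s_\ell G$. Say that a non-zero $v\in\Gamma$ \emph{lands} if $q\in S$ and $|p+Zq|\le\varrho$. The landing vectors are those which $g_\ell u_Z$ maps into $\{|p|\le2L,\ \vv q\le L\}$. A given vector lands with probability $\lesssim\min(1,\varrho/|q|)^m$. We discard the event $|Z|>n$, which contributes at most $e^{\beta\ell-n}$ through \eqref{rule1}. Then only vectors with $|p|\le\varrho+n|q|\le n^2$ can land.

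\emph{The set $X_1$.} The relevant vectors have $q$ in
$$S_*=\big\{q\in S:\big|e^{-\ell/n}|q|-1\big|>\gamma\big\}.$$
Since $L^{1/n}=1+o(\gamma)$, (P$_2$) gives $\vol(S_*)\le1$.

A vector with $|q|\le n^{-3}$ that can land has $|v|\le1/n$ and $|v|\lesssim n\max(\varrho,|q|)$. By \eqref{Hlow}, the landing probabilities of all such vectors sum to at most $n^Ce^{-\ell}H(\Gamma)$. Every other vector lands with probability at most $n^Ce^{-\ell}$. Let $\nu(\Gamma)$ count the vectors with $q\in S_*$ and $|p|\le n^2$. As probabilities are at most $1$,
$$\cP^\ell\one_{X_1}\le e^{-n}+n^Ce^{-\ell}\big(H+\min(\nu,Q)\big).$$

For $a=2^iN_1\le Q$ with $i\ge0$, enlarge $S_*$ to a set $S_*\cup yK\subset S$ of volume $a$. If $\nu>C_0an^{2m}$, then the counting error of this set at radius $n^2$ equals $1$. By Lemma \ref{error}(i), the indicator of this event has cost $\lesssim a^{-\beta-\eps/2}$. Hence
$$[\min(\nu,Q)]\le n^C\Big(N_1+\sum_aa^{1-\beta-\eps/2}\Big)\le n^CQ^{\eps/2}.$$
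By \eqref{rule1}, $[\one_{X_1}]\le n^Ce^{-\eps\ell/2}$.

\emph{The set $X_2$.} A lattice in $X_2$ has non-zero vectors $v'\ne\pm v$ in $\{|p|\le L,\ \vv q\le L\}$ with $|q\cdot q'|>\gamma|q||q'|$. Both $|q|$ and $|q'|$ are within $\gamma$ of $1$. Moreover, $\dist(q',\R q)\ge1/n$. Otherwise, by (P$_1$), one of $q'\pm q$ would have both $\|\cdot\|$ and $|\cdot|$ below $1/2$. The corresponding vector $v'\pm v$ would then put the lattice in $X_1$.

A pair of vectors of $\Gamma$ that gives rise to such $v,v'$ therefore lands with probability $\lesssim n^m\varrho^{2m}\le n^Ce^{-2\ell}$. To count these pairs, choose $k$, independent of $n$, with $n^k\ge Q$. Put $w(q)=(q/|q|)^{\otimes2k}$ and $w(0)=0$. Then
$$w(q)\cdot w(q')=\Big(\frac{q\cdot q'}{|q||q'|}\Big)^{2k}\ge0.$$
By (P$_2$) and (P$_3$), $|\bar w|^2\lesssim_kn^{-k}\le1/Q$. Let $\cE=\cE_{f_0}(S,n^2,w)$. If $\cE(\Gamma)<1$, then the number of pairs in question is at most
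$$\gamma^{-2k}\Big|\sum_{v\in\Gamma,\ q\in S,\ |p|\le n^2}w(q)\Big|^2\le n^CQ^2(Q^{-1}+\cE^2).$$
Thus $\cP^\ell\one_{X_2}\le e^{-n}+n^C(Q^{-1}+\cE^2)$. This is trivially true also when $\cE=1$. Lemma \ref{error}(i) and \eqref{rule1} give $[\one_{X_2}]\le n^Ce^{-\eps\ell/2}$.

Taking $C_*$ large proves the lemma.
\end{proof}

\subsection{Completion of the proof}
Define
$$\cR=\cO\cap\{H\le N_1\}\cap\bigcap_j\big\{\cE_{f_1}(S_j,1,1)\le\eps\big\}.$$
This set is relatively compact, and its elements satisfy (R$_1$)--(R$_3$).

There are at most $T/\eps$ shells, each of volume at least $\eps e^\tau$. Fix $k$ with $\eps(k/2-2)\ge4$. By Lemmas \ref{height}, \ref{error}(ii) and \ref{orth},
$$[\one_{X\setminus\cR}]\lesssim\frac1n+\frac{[H]}{N_1}+T\big(e^{-4T}+N_1^{-\eps/4}\big).$$
Taking first $T$ and then $n$ large, we get $[\one_{X\setminus\cR}]<e^{-3T}$. So there is an integrable $M\ge0$ with
$$\one_{X\setminus\cR}+e^\beta\cP M\le M+e^{-3T}\quad\text{almost everywhere}.$$
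In particular $M\ge1/2$ almost everywhere outside $\cR$. Since $e^\beta-1\ge1/2$, integration gives $\int M\,d\mu\le2e^{-3T}$, and iteration gives the second inequality in \eqref{drift}. This proves Proposition \ref{key}, and with it Theorems \ref{dyn} and \ref{main}. \qed

\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{cor1}}
For supremum norms we have $\mathrm{DI}_n(\theta)=D_{n,1}(\theta^n)$, and \eqref{defV} gives $V=(2\theta)^n$. Since Theorem \ref{main} is uniform in $c$,
$$n-\hdim\mathrm{DI}_n(\theta)=\lambda\big((2\theta)^n\big)+o(1).$$
In the four cases of the corollary, $(2\theta)^n$ tends to $0$, $1$, $\infty$ and $e^y$ respectively. For $V=1$, the left side of \eqref{deflambda} equals $0.998\ldots$ at $\lambda=0.450$ and $1.002\ldots$ at $\lambda=0.451$. Hence $\lambda(1)=0.450\ldots$. \qed

\subsection{Proof of Corollary \ref{cor2}}
We have $\lambda(V')>\lambda(V)$. By Theorem \ref{main}, $\hdim D_{m,n}(c')<\hdim D_{m,n}(c)$ for all large $n$. Removing $D_{m,n}(c')$ therefore does not change the Hausdorff dimension of $D_{m,n}(c)$. The same argument applies to $n\times m$ matrices. \qed

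\end{document}
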